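\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\G}{\mathbf G}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\title{A short proof of the transience of algebraic varieties\\ in semi-simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Aoun's theorem on the exponential escape of Zariski dense random walks from algebraic subvarieties, including its large deviation inequality for polynomials. From the theory of random matrices we use only Furstenberg's 1963 theorem on the growth of vectors. The proof needs no condition on the Lyapunov vector, and it applies to every real semi-simple group without compact factors.
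\end{abstract}

\tableofcontents

\section{Introduction}

By Kesten's criterion \cite{Kesten}, a random walk generating a non amenable group is exponentially unlikely to be at the identity at time $n$. In a linear group one may ask for the same bound with an algebraic subvariety in place of the identity. Bourgain and Gamburd \cite{BG} obtained it in $SL_d(\mathbb Z)$, and sieve methods give it for many other finitely generated groups \cite{LM}. Aoun \cite{Aoun} approached the question through random matrix products. This allowed him to treat measures with no arithmetic structure, and to find the size of a polynomial along the walk. The purpose of this note is to give a simple proof of his main theorem.

Throughout, $\G\subset\mathbf{SL}_d$ is a connected semi-simple algebraic group defined over $\R$, and $G=\G(\R)$. We assume that $G$ has no compact factors, that is, each almost $\R$-simple factor of $\G$ contains a non trivial $\R$-split torus. This holds when $\G$ is split over $\R$. Given a probability measure $\mu$ on $G$, we put $S_n=X_n\cdots X_1$, where the $X_i$ are independent with law $\mu$. We say that $\mu$ has an \emph{exponential moment} if $\int\|g\|^\tau d\mu(g)<\infty$ for some $\tau>0$. A \emph{polynomial on $G$} is a function on $G$ given by a real polynomial in the matrix entries. We set $\log0=-\infty$.

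\begin{theo}\label{main}
Let $\mu$ be a probability measure on $G$ with an exponential moment, whose support generates a Zariski dense subgroup $\Gamma$. For every non zero polynomial $P$ on $G$ there is $\lambda\geq0$, positive unless $P$ is constant, such that for every $\epsilon>0$,
\begin{equation}\label{ld}
\limsup_{n\to\infty}\Big[\p\Big(\big|\tfrac1n\log|P(S_n)|-\lambda\big|>\epsilon\Big)\Big]^{1/n}<1 .
\end{equation}
In particular $\frac1n\log|P(S_n)|\to\lambda$ almost surely, and every proper algebraic subvariety $\mathcal V$ of $\G$ satisfies
\begin{equation}\label{escape}
\limsup_{n\to\infty}\big[\p(S_n\in\mathcal V)\big]^{1/n}<1 .
\end{equation}
The number $\lambda$ is the top Lyapunov exponent of $\mu$ in the representation spanned by the right translates of $P$.
\end{theo}

\begin{remark}
Aoun's main theorem \cite[Theorem 1.2]{Aoun} gives these conclusions when $\G$ is split and the Lyapunov vector of $\mu$ avoids finitely many hyperplanes depending on the variety. It also asserts that such measures exist on $\Gamma$. By Theorem \ref{main} no hyperplane has to be removed, so every $\mu$ qualifies. Theorems 1.1, 1.5 and 1.6 of \cite{Aoun}, which concern $SL_2(\R)$, orbits in $\R^d$ and algebraic subgroups, are also special cases.
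\end{remark}

Let us compare our proof with the existing ones. The proof in \cite{Aoun} isolates a dominant irreducible component of $P$ and estimates it in the Cartan decomposition. It uses the Goldsheid--Margulis theorem, the simplicity of the Lyapunov spectrum, the exponential convergence and asymptotic independence of the $K$-components, and the H\"older regularity of stationary measures. Benoist's theorem on limit cones is then needed to avoid the hyperplanes. The later treatment of matrix coefficients in \cite{BQ} also rests on proximality and on the regularity theory of stationary measures.

For walks on $SL_d(\mathbb Z)$, He and de Saxc\'e \cite[Section 3]{HS} proved non concentration estimates without proximality, using expansion modulo primes. Breuillard \cite{Bnote} obtained a bound that is uniform over algebraic subgroups. The strongest form of (\ref{escape}) that we know is due to Becker and Breuillard \cite[Theorem 1.3]{BB}. It already dispenses with the hyperplanes, and also with moment conditions. It allows compact factors and has a uniform rate, which our method does not give. Its proof goes through a uniform spectral gap and the height gap theorem. It concerns exact vanishing and does not give (\ref{ld}), which we have not found in the literature in the generality above.

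We use none of these tools. We combine Furstenberg's theorem with linear algebra and the inequalities of Markov and Cauchy--Schwarz. Proximality is replaced by the following observation: if $g$ expands $x$ and $g^{-1}$ expands $y$, then $gx$ cannot be very close to the line $\R y$.

\begin{remark}
Several ingredients are borrowed. Passing to the span of the translates of $P$ is classical, and is also the first step in \cite{Aoun}. Comparing two translates in order to induct on dimension goes back to Furstenberg's proof that stationary measures do not charge subspaces; see also \cite{EMO}. Our induction is a linear and metric counterpart of the passage from subgroups to varieties in \cite{BB}. We use the Cauchy--Schwarz inequality as in the decoupling lemma of Costello, Tao and Vu \cite{CTV}. The final passage from the scale $e^{-Cn}$ to the scale $e^{-\epsilon n}$ is a rescaling of the kind used in \cite{HS}.
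\end{remark}

\subsection{Outline of the paper}

Section \ref{sec:example} presents the idea on an example and is not used later. Section \ref{sec:linear} contains three inequalities of linear algebra. In Section \ref{sec:random} we deduce from Furstenberg's theorem that the walk keeps a vector away from any given line. Theorem \ref{main} is proved in Section \ref{sec:proof} and applied to generic Zariski density in Section \ref{sec:generic}.

\section{An example}\label{sec:example}

On $SL_3(\R)$, take $P(g)=g_{11}g_{22}-g_{12}g_{21}+2g_{22}$, as in \cite[Example 2]{Aoun}. Its right translates span a representation $E\simeq\bigwedge^2\R^3\oplus\R^3$. When $\mu$ is symmetric, the two summands have the same top Lyapunov exponent, and the method of the dominant component fails.

Instead of splitting $P$, we ask when all the functions in a subspace $U\subset E$ vanish at $S_n$. Cut the walk into two halves, $S_n=hg$, and let $g'$ be an independent copy of $g$. If $U$ vanishes at both $hg$ and $hg'$, then $gU+g'U$ vanishes at $h$. So the Cauchy--Schwarz inequality gives
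\[
\p(U\text{ vanishes at }hg)^2\leq\p(gU=g'U)+\sup_{\dim W>\dim U}\p(W\text{ vanishes at }h).
\]
If $U$ is not invariant, the first term is exponentially small, by the observation of the introduction applied in an exterior power of $E$. If $U$ is invariant and non zero, it has no common zero at all. Starting from $U=\R P$, five such steps show that $\p(P(S_n)=0)$ decays exponentially. The proof below is this argument with ``vanishes'' replaced by ``is smaller than $e^{-Cn}$''.

\section{Linearization}\label{sec:linear}

By a \emph{representation} we mean a finite dimensional rational real representation $V$ of $\G$, with an arbitrary scalar product. We write $V^G$ for its space of fixed vectors and put
\[
N(g)=\max(\|g\|_V,\|g^{-1}\|_V)\geq1 .
\]
As $\G$ is connected and semi-simple, it acts with determinant one and $V$ is a direct sum of irreducible representations.

The group acts on polynomials by $(gf)(h)=f(hg)$. This action does not increase degrees, so the translates of a non zero polynomial span a representation $E$, which we fix. For a subspace $U\subset E$ of dimension $k\geq1$, put
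\[
\phi_U(g)=\max\{|f(g)| : f\in U,\ \|f\|=1\}.
\]
Let $u\in\bigwedge^kE$ be the exterior product of an orthonormal basis of $U$. It is a unit vector, defined up to sign. With the same notation for two $k$-dimensional subspaces $U_1,U_2$, we set
\[
s(U)=\dist\big(u,(\textstyle\bigwedge^kE)^G\big),\qquad d(U_1,U_2)=\dist(u_2,\R u_1).
\]
Thus $s(U)$ measures how far $U$ is from being invariant, and $s(E)=0$.

\begin{lemma}\label{linear}
Let $U,U_1,U_2\subset E$ have dimension $k\geq 1$.
\begin{enumerate}
\item[(a)] For all $g,h\in G$ we have $\phi_{gU}(h)\leq N(g)\,\phi_U(hg)$.
\item[(b)] There is $\delta>0$, independent of $U$, such that $\phi_U(g)+s(U)\geq\delta N(g)^{-2k}$ for all $g\in G$.
\item[(c)] If $U_1\neq U_2$, there is a subspace $W\subset E$ of dimension $k+1$ such that
\[
d(U_1,U_2)\,\phi_W\leq3k\max(\phi_{U_1},\phi_{U_2})\quad\text{on }G.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
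(a) A unit vector of $gU$ has the form $gf$ with $f\in U$ and $\|f\|\leq N(g)$. Its value at $h$ is $f(hg)$.

(b) The function $U\mapsto\phi_U(1)+s(U)$ is continuous on the Grassmannian. If it vanished at $U$, then $U$ would be invariant and $f(g)=(gf)(1)=0$ for all $f\in U$ and $g\in G$, contrary to $k\geq1$. By compactness it is bounded below by some $\delta>0$. Apply this to $gU$. We have $\phi_{gU}(1)\leq N(g)\phi_U(g)$ by (a). We also have $s(gU)\leq N(g)^{2k}s(U)$, because $g$ and $g^{-1}$ have norm at most $N(g)^k$ on $\bigwedge^kE$.

(c) Let $f_1,\dots,f_k$ be an orthonormal basis of $U_2$, and $\pi$ the orthogonal projection onto $U_1$. Choose $f$ among the $f_i$ so that $\theta=\|f-\pi f\|$ is maximal. Then $0<\theta\leq1$. In $f_1\wedge\dots\wedge f_k$, replace the $f_i$ by the $\pi f_i$ one at a time. Each step moves the product by at most $\theta$, and the result lies in $\R u_1$. Hence $d(U_1,U_2)\leq k\theta$.

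The unit vector $w=(f-\pi f)/\theta$ is orthogonal to $U_1$. For $W=U_1\oplus\R w$ we therefore have, pointwise on $G$,
\[
\theta\phi_W\leq\theta\phi_{U_1}+\theta|w|\leq\phi_{U_1}+|f|+|\pi f|\leq2\phi_{U_1}+\phi_{U_2}.\qedhere
\]
\end{proof}

\section{Random matrix products}\label{sec:random}

From now on $\mu$ is as in Theorem \ref{main}. The letters $C,c$ denote positive constants which may change from line to line.

\subsection{Preliminaries}

In any representation, $N$ is submultiplicative and $N(g)$ is bounded by a polynomial in the entries of $g$. Hence there is $\tau>0$ such that
\begin{equation}\label{moment}
\E\big(N(S_n)^\tau\big)\leq C^n\qquad(n\geq1).
\end{equation}

\begin{defi}
Let $A_n,B_n$ be non negative random variables, which may depend on parameters such as vectors or subspaces. We write $A_n\succeq B_n$ if there are $C,c>0$, \emph{independent of $n$ and of the parameters}, such that
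\[
\p\big(A_n<e^{-Cn}B_n\big)\leq Ce^{-cn}\qquad(n\geq1).
\]
\end{defi}

By the union bound, this relation is transitive and compatible with sums and products. It is not affected by positive constant factors or by finitely many values of $n$. An estimate at a time $m\in[n/3,n]$ gives the same estimate at time $n$, with $c/3$ in place of $c$. Since the constants are uniform, conditioning allows us to take random parameters that are independent of the walk. Finally, (\ref{moment}) and Markov's inequality give
\begin{equation}\label{norm}
N(S_n)^{-1}\succeq1 .
\end{equation}

Here is the only result on random matrices that we quote. A subgroup of $SL(V)$ is \emph{strongly irreducible} if it preserves no non empty finite union of non zero proper subspaces.

\begin{theo}[Furstenberg \cite{Furst}; see {\cite[Sections III.3 and III.6]{BL}}]\label{furst}
Let $Y_1,Y_2,\dots$ be independent random elements of $SL(V)$ with a common law, such that $\E\log\|Y_1\|<\infty$. Suppose that the support of this law generates an unbounded strongly irreducible group. Then the Lyapunov exponent $\lambda=\lim\frac1n\E\log\|Y_n\cdots Y_1\|$ is positive, and $\frac1n\E\log\|Y_n\cdots Y_1x\|\to\lambda$ uniformly over unit vectors $x\in V$.
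\end{theo}

\subsection{Growth of vectors}

The next estimate is standard \cite{LePage,BL}. We include its derivation from Theorem \ref{furst}, by the argument used in \cite[Section 4]{EM}.

\begin{lemma}\label{growth}
Let $V$ be an irreducible representation and $\lambda_V$ the Lyapunov exponent of $\mu$ in $V$. Then $\lambda_V>0$ unless $V$ is trivial. For every $\epsilon>0$ there are $C,c>0$ such that, for all $n$ and all unit vectors $x\in V$,
\[
\p\big(\big|\log\|S_nx\|-n\lambda_V\big|>\epsilon n\big)\leq Ce^{-cn}.
\]
\end{lemma}

\begin{proof}
We may assume that $V$ is not trivial. Finite index subgroups of $\Gamma$ are Zariski dense in the connected group $\G$, so $\Gamma$ acts strongly irreducibly. If its image were bounded, then $\Gamma$, and hence $\G$, would preserve a scalar product. Every $\R$-split torus would then act trivially, and so would every almost simple factor of $\G$. Thus Theorem \ref{furst} applies.

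Put $Z_n(x)=\log(\|S_nx\|/\|x\|)-n\lambda_V$. Then $|Z_n(x)|\leq M_n:=\log N(S_n)+n\lambda_V$. Fix $p$ such that $|\E Z_p(x)|\leq\epsilon p/4$ for all $x\neq0$. By (\ref{moment}) and the inequality $e^y\leq1+y+y^2e^{|y|}$, a small enough $t>0$ satisfies
\[
\E\, e^{\pm tZ_p(x)}\leq1+t\epsilon p/4+t^2\,\E\big(M_p^2e^{tM_p}\big)\leq e^{t\epsilon p/2}\qquad\text{for all }x\neq0 .
\]
Conditioning on successive blocks of $p$ steps gives $\E\, e^{\pm tZ_n(x)}\leq Ce^{t\epsilon n/2}$, with $C=\max_{0\leq r<p}\E\, e^{tM_r}$. Markov's inequality finishes the proof.
\end{proof}

\subsection{Distance to a line}

\begin{lemma}\label{line}
In every representation $V$ we have, uniformly in $x,y\in V$,
\[
\dist(S_nx,\R y)\succeq\dist(x,V^G).
\]
\end{lemma}

\begin{proof}
The map $V\to V/V^G$ does not increase distances, and the quotient has no non zero fixed vector by complete reducibility. So we may assume that $V^G=0$, and then that $\|x\|=\|y\|=1$.

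Fix a decomposition of $V$ into irreducible summands. None is trivial. Some component $x_i$ of $x$ has norm at least $1/\dim V$, and $\|S_nx\|\geq c\|S_nx_i\|$. So Lemma \ref{growth} gives $\p(\|S_nx\|<2)\leq Ce^{-cn}$, uniformly in $x$. The law of $X_1^{-1}$ satisfies the same hypotheses as $\mu$, and $S_n^{-1}$ has the law of $X_n^{-1}\cdots X_1^{-1}$. Hence, outside an event of probability at most $Ce^{-cn}$, the element $g=S_n$ satisfies both
\[
\|gx\|\geq2\qquad\text{and}\qquad\|g^{-1}y\|\geq2 .
\]
Write $gx=ty+z$ with $z\perp y$. If $|t|\leq1$, then $\|z\|\geq1$. If $|t|\geq1$, then $\|g^{-1}z\|=\|x-tg^{-1}y\|\geq1$. In both cases $\dist(gx,\R y)=\|z\|\geq N(g)^{-1}$, and we conclude by (\ref{norm}).
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We first prove a crude lower bound. Its uniformity will allow us to sharpen it.

\begin{prop}\label{key}
Let $E$ be as in Section \ref{sec:linear}. Then $\phi_U(S_n)\succeq1$, uniformly over non zero subspaces $U\subset E$.
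\end{prop}

\begin{proof}
We use descending induction on $k=\dim U$. Lemma \ref{linear}(b) and (\ref{norm}) give $\phi_U(S_n)+s(U)\succeq1$, so it is enough to prove
\begin{equation}\label{goal}
\phi_U(S_n)\succeq s(U).
\end{equation}
This holds for $k=\dim E$, since $s(E)=0$. Let $k<\dim E$, and assume the proposition in dimension $k+1$. By Lemma \ref{linear}(c),
\begin{equation}\label{pair}
\max\big(\phi_{U_1}(S_n),\phi_{U_2}(S_n)\big)\succeq d(U_1,U_2),
\end{equation}
uniformly over pairs of $k$-dimensional subspaces. (If $U_1=U_2$, the right side is zero.)

For $n\geq2$, write $S_n=hg$ with $g=S_{\lfloor n/2\rfloor}$. Let $g'$ be a copy of $g$ independent of $(g,h)$. Then
\begin{align*}
\max\big(\phi_U(hg),\phi_U(hg')\big)
&\succeq\max\big(\phi_{gU}(h),\phi_{g'U}(h)\big)&&\text{by Lemma \ref{linear}(a) and (\ref{norm})}\\
&\succeq d(gU,g'U)&&\text{by (\ref{pair}), given $g$ and $g'$}\\
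&\succeq\dist(g'u,\R gu)&&\text{by $\|g'u\|\leq N(g')^k$ and (\ref{norm})}\\
&\succeq s(U)&&\text{by Lemma \ref{line}, given $g$.}
\end{align*}
Let $C,c$ be the constants of the resulting estimate, and put $r=e^{-Cn}s(U)$. Given $h$, the variables $\phi_U(hg)$ and $\phi_U(hg')$ are independent and have the same law. By the Cauchy--Schwarz inequality,
\begin{align*}
\p\big(\phi_U(S_n)<r\big)^2&\leq\E\Big[\p\big(\phi_U(hg)<r\mid h\big)^2\Big]\\
&=\p\big(\phi_U(hg)<r,\ \phi_U(hg')<r\big)\leq Ce^{-cn}.
\end{align*}
This proves (\ref{goal}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $E$ be the span of the translates of $P$. Decompose it into irreducible summands $E_i$, and write $P=\sum P_i$ accordingly. No $P_i$ is zero, because $P$ generates $E$. Let $\lambda=\max_i\lambda_{E_i}$, which is the top Lyapunov exponent in $E$. By Lemma \ref{growth}, $\lambda>0$ unless $G$ acts trivially on $E$, in which case $P$ is constant and $\lambda=0$.

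Fix $0<\eta<1/2$. The norm $\|S_nP\|$ is within constant factors of $\max_i\|S_nP_i\|$. So by Lemma \ref{growth}, outside an event of exponentially small probability,
\begin{equation}\label{size}
e^{(\lambda-\eta)n}\leq\|S_nP\|\leq e^{(\lambda+\eta)n}.
\end{equation}
Since $|P(S_n)|=|(S_nP)(1)|\leq\phi_E(1)\|S_nP\|$, taking $\eta<\epsilon$ bounds the upper deviations in (\ref{ld}).

For the lower deviations, let $C,c$ be the constants of Proposition \ref{key}. They do not depend on $\eta$. Put $m=\lceil\eta n\rceil$ and write $S_n=hS_{n-m}$, where $h$ is independent of $S_{n-m}$ and has the law of $S_m$. Apply the proposition at time $m$ to the line spanned by $S_{n-m}P$. Outside an event of probability at most $Ce^{-c\eta n}$, we get
\[
|P(S_n)|=|(S_{n-m}P)(h)|\geq e^{-Cm}\|S_{n-m}P\| .
\]
Together with (\ref{size}) at time $n-m$, this shows that, outside an event of exponentially small probability,
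\[
\frac1n\log|P(S_n)|\geq(\lambda-\eta)\frac{n-m}{n}-C\,\frac mn .
\]
The right side tends to $(\lambda-\eta)(1-\eta)-C\eta$, which exceeds $\lambda-\epsilon$ if $\eta$ is small enough. This proves (\ref{ld}). Almost sure convergence follows from the Borel--Cantelli lemma.

Finally, let $\mathcal V$ be a proper subvariety of $\G$, and take a non zero regular function on $\G$ vanishing on $\mathcal V$. As $G$ is Zariski dense in $\G$, the real or the imaginary part of its restriction to $G$ is a non zero polynomial $P$. On the event $\{S_n\in\mathcal V\}$ we have $\log|P(S_n)|=-\infty$, so (\ref{ld}) implies (\ref{escape}).
\end{proof}

\section{Application to generic Zariski density}\label{sec:generic}

The argument of \cite[Section 7]{Aoun} for Zariski density now works with no special choice of measures. The statement below can also be deduced from \cite{BB}.

\begin{coro}
Let $\mu_1,\mu_2$ satisfy the hypotheses of Theorem \ref{main}, and let $S_{1,n},S_{2,n}$ be independent random walks with these step laws. The probability that $\langle S_{1,n},S_{2,n}\rangle$ is not Zariski dense in $\G$ decays exponentially in $n$.
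\end{coro}

\begin{proof}
By \cite[Lemma 6.8]{Btits}, the pairs that fail to generate a Zariski dense subgroup lie in a proper subvariety of $\G\times\G$. In view of Theorem \ref{main}, it suffices to show that the Zariski closure $\mathbf H$ of the group generated by the support of $\mu_1\otimes\mu_2$ is $\G\times\G$.

The group $\mathbf H$ projects onto the first factor, so $\mathbf N=\{g:(g,1)\in\mathbf H\}$ is normal in $\G$. It contains $a^{-1}b$ for all $a,b$ in the support of $\mu_1$. Hence the connected semi-simple group $\G/\mathbf N$ has a Zariski dense cyclic subgroup, and is trivial. The second factor is treated in the same way.
\end{proof}

\section{Open problems and questions}

\begin{itemize}
\item The proof of Lemma \ref{line} needs expansion, so it says nothing about compact factors. We do not know whether (\ref{ld}) holds, with $\lambda=0$, for every measure generating a dense subgroup of $SO_3(\R)$.
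\item Each step of our induction loses a constant factor in the rate, so the rate we obtain depends on $E$. In \cite{BB} the rate in (\ref{escape}) is independent of the variety. Can the constant $c$ in Proposition \ref{key} be chosen independently of $E$?
\end{itemize}

\end{document}
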